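# Local factorization of tropical polynomials: an exact criterion and a universal basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Tran showed that if a set $S$ of lattice polytopes is a *positive basis*, then factorization of tropical polynomials into $S$-units is unique and can be tested cell by cell. We replace positivity by a necessary and sufficient condition, answering their question. We use it to disprove their Full Positive Basis Conjecture in every dimension $n\ge3$, even when positivity is weakened to local factorization itself. In contrast, we construct in every dimension a basis of the whole lattice polytope group that has unique and local factorization.

## 1. Introduction

### Setting

A *tropical polynomial* is a function $f(x)=\max_{a\in A}(\gamma_a+\langle a,x\rangle)$ on $\mathbb R^n$, with $A\subset\mathbb Z^n$ finite. Tropical products and quotients are ordinary sums and differences. As in [LT], we identify functions that differ by a monomial $\gamma+\langle a,x\rangle$. The *cells* of $f$ are the cells of the regular subdivision of its Newton polytope, that is, the subdifferentials of $f$.

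For a polytope $P$, let $h_P$ be its support function and $P^v$ the face maximizing $\langle v,\cdot\rangle$. Let $\operatorname{lin}P$ be its direction space, and put $P^\perp=(\operatorname{lin}P)^\perp$. The closed normal cone of a face $F$ is $N_P(F)=\{v:F\subseteq P^v\}$. Faces are nonempty, and a face is *proper* if it differs from $P$.

Let $\mathcal G$ be the group of formal Minkowski differences of lattice polytopes modulo translation. Support functions identify $\mathcal G$ with a group of piecewise linear functions with integer slopes, modulo linear functions. In particular $\mathcal G$ is torsion-free.

Throughout, $S$ is a finite or infinite set of lattice polytopes of positive dimension, no two of which are translates. Write $\mathbb NS\subseteq\mathbb ZS\subseteq\mathcal G$ for the monoid and the group it generates. Following [LT]:

- $S$ is a *basis* if it is linearly independent in $\mathcal G$. Then $c_P(R)$ denotes the coefficient of $P\in S$ in $R\in\mathbb ZS$.
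- $S$ is *hierarchical* if every face of every member lies in $\mathbb NS$.
- An *$S$-unit* is a polynomial $h_P(x-a)$ with $P\in S$ and $a\in\mathbb R^n$. The set of tropical products of $S$-units is $\mathbb N[S]$.
- $\mathbb N[S]$ has *unique factorization* if every such product determines its factors up to order and monomials.
- $\mathbb N[S]$ has *local factorization* if a tropical polynomial lies in $\mathbb N[S]$ exactly when all its cells lie in $\mathbb NS$.

### Previous results

The main theorem of Lin and Tran [LT, Theorem 1] states that positive bases, defined in Section 4, have unique and local factorization. They also show that being a hierarchical basis is necessary. In their last section they ask for an exact characterization and pose the following conjecture, which they prove for $n=2$.

> **Full Positive Basis Conjecture.** Every set $E$ of primitive lattice segments is the set of one-dimensional members of a full positive basis.

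The only property of a *full* basis that we need is that its integer span contains every lattice polytope with edge directions in $E$.

Much more is known for the faces of the standard simplex. They form a basis for generalized permutohedra [DK, ABD]. Mixed subdivisions of a dilated simplex can be recognized from their cells [Sa]. Unique signed representations by the corresponding units underlie product-mix auctions [BKL].

For general polytopes, Funke [Fu] constructed a basis of $\mathcal G$. Crowell [Cr] obtained bases for the polytopes whose normal fans coarsen a given polytopal fan, and Backman and Castillo [BC] gave explicit bases for barycentric subdivisions. Tran and Wang [TW] wrote every piecewise linear function as a signed sum of conewise linear ones. These results concern signed sums and do not give local factorization in $\mathbb N[S]$. To my knowledge, the theorem of Lin and Tran is still the best general criterion, and their question and conjecture have remained open.

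### New results

Let $S$ be a hierarchical basis and $P\in S$. A **$P$-cone** is a cone $N_Q(F)$, where $Q\in S\setminus\{P\}$ and $F$ is a face of $Q$ with $c_P(F)>0$. Such a cone lies in $P^\perp$, and necessarily $\dim Q>\dim P$.

If $\dim Q=\dim P+1$, then $F$ is a facet of $Q$. The cone is then the half-space $\{v\in P^\perp:\langle v,\nu\rangle\ge0\}$, where $\nu\in\operatorname{lin}Q$ is the outer unit normal of $F$. Let $A(P)$ be the set of these normals.

**Theorem A.** *The following are equivalent.*

**(a)** *$\mathbb N[S]$ has unique and local factorization.*

**(b)** *$S$ is a hierarchical basis, and for no $P\in S$ do finitely many $P$-cones cover $P^\perp$.*

**(c)** *$S$ is a hierarchical basis, and for every $P\in S$:*

- *(i) $0\notin\operatorname{conv}A(P)$;*
- *(ii) for each single $Q\in S\setminus\{P\}$, the $P$-cones of $Q$ do not cover $P^\perp$.*

We call such a set $S$ a **local basis**. For finite $S$, condition (i) is one linear feasibility problem per member, and (ii) involves only pairs of members.

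Every positive basis is local, but local bases are much more general. We show that a positive basis, as defined in [LT], contains only segments and polygons. Local bases can contain polytopes of every dimension.

**Theorem B.** *There is a set $E$ of $48$ primitive vectors in $\mathbb Z^3$ with the following property. If the segments in a local basis $S$ all have directions in $E$, then $\mathbb ZS$ misses some lattice triangle with edge directions in $E$. The same holds in every $\mathbb R^n\supseteq\mathbb R^3$. In particular, the Full Positive Basis Conjecture is false for every $n\ge3$.*

The obstruction disappears when new edge directions are allowed. A subgroup $H\subseteq\mathcal G$ is *saturated* if $\mathcal G/H$ is torsion-free.

**Theorem C.** *For every $n$ there is a local basis $\mathcal U$ with $\mathbb Z\,\mathcal U=\mathcal G$. It can be chosen to contain any given finite local basis whose integer span is saturated.*

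*Consequently, every tropical rational function in $n$ variables is uniquely a quotient of two products of $\mathcal U$-units with no common factor. For a tropical polynomial, the denominator is trivial exactly when every cell lies in $\mathbb N\,\mathcal U$.*

## 2. Preliminaries

The map $P\mapsto P^v$ is additive, so it extends to an endomorphism $R\mapsto R^v$ of $\mathcal G$. We say $P$ is *parallel to* a subspace $W$ if $\operatorname{lin}P\subseteq W$. The lattice polytopes parallel to $W$ generate a subgroup $\mathcal G_W$. The following standard facts about faces extend to $\mathcal G$ by additivity.

**(F1)** $R^0=R$, and $R^{\lambda y}=R^y$ for $\lambda>0$. Also $(R^y)^v=R^{y+\epsilon v}$ for all small $\epsilon>0$.

**(F2)** If $R\in\mathcal G_W$, then $R^y$ lies in $\mathcal G_{W\cap y^\perp}$ and depends only on $y$ modulo $W^\perp$. For any $R\in\mathcal G$ and generic $v\in W^\perp$, we have $R^v\in\mathcal G_W$.

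If $f$ is a difference of tropical polynomials, its *germ* $f^x\in\mathcal G$ is the element whose support function is the directional derivative of $f$ at $x$. The germ is additive in $f$. The germs of a polynomial are its cells, and the germ of $h_P(\cdot-a)$ at $x$ is $P^{x-a}$. If all germs of $f$ are polytopes, then $f$ is locally convex, hence convex, and hence a tropical polynomial.

Now let $S$ be a hierarchical basis. Then $\mathbb NS$ and $\mathbb ZS$ are closed under every map $R\mapsto R^v$. By induction on dimension, every finite subset of $S$ lies in a finite hierarchical subset.

**(F3)** If $R\in\mathbb ZS\cap\mathcal G_W$ and $c_P(R)\ne0$, then $P$ is parallel to $W$.

Indeed, for generic $v\in W^\perp$ we have $R=R^v=\sum_Qc_Q(R)Q^v$. Each $Q^v$ is a polytope parallel to $W$ and a Minkowski sum of members. Those members are therefore parallel to $W$.

**(F4)** Let $P,Q\in S$ with $\dim Q\le\dim P$. Then $c_P(Q^v)=1$ if $Q=P$ and $v\in P^\perp$, and $c_P(Q^v)=0$ otherwise.

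This holds because a proper face of $Q$ has dimension less than $\dim P$.

When $S$ is finite, an **escape vector** for $P$ is a vector of $P^\perp$ that lies in no $P$-cone. Thus (b) says that every member has an escape vector. The escape vectors form an open subset of $P^\perp$. Since $N_Q(F)$ is the closure of $\{v:Q^v=F\}$, we have:

**(F5)** A vector $v\in P^\perp$ is an escape vector if and only if $c_P(Q^{v'})=0$ for all $Q\ne P$ and all $v'\in P^\perp$ near $v$.

### Signed factorizations

The next lemma is a version of the decomposition of Tran and Wang [TW]. We include a short proof.

**Lemma 1.** *Let $f$ be a tropical polynomial with Newton polytope $K$. For each cell $\sigma$, choose a point $x_\sigma$ at which the subdifferential of $f$ is $\sigma$. Then*
$$f(x)=\sum_\sigma(-1)^{\dim K-\dim\sigma}\bigl(f(x_\sigma)+h_\sigma(x-x_\sigma)\bigr),$$
*where the sum runs over the cells not contained in the relative boundary of $K$.*

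*Proof.* Write $s_\sigma=(-1)^{\dim K-\dim\sigma}$. Inclusion–exclusion for a polytopal subdivision gives $\mathbf 1_K=\sum s_\sigma\mathbf 1_\sigma$.

Fix $x$, and put $\varphi(a)=\langle a,x\rangle-f^*(a)$ for $a\in K$, where $f^*$ is the Legendre transform. The function $\varphi$ is concave and piecewise linear. Its maximum on $K$ is $f(x)$, and its maximum on $\sigma$ is $m_\sigma=f(x_\sigma)+h_\sigma(x-x_\sigma)$.

Multiply the indicator identity by the indicator of the polytope $\{\varphi\ge t\}$ and apply the Euler characteristic. This gives
$$\mathbf 1[f(x)\ge t]=\sum s_\sigma\mathbf 1[m_\sigma\ge t].$$
Taking $t=t_0$ sufficiently negative shows that $\sum s_\sigma=1$. Integrating over $t\ge t_0$ then gives $f(x)=\sum s_\sigma m_\sigma$. ∎

Up to a constant, the unit $h_P(x-a)$ depends only on $P$ and the affine subspace $L=a+P^\perp$. We denote it by $U_{P,L}$.

**Lemma 2.** *Let $S$ be a hierarchical basis. The units $U_{P,L}$ are linearly independent modulo monomials. A tropical polynomial is an integer combination of them if and only if all its cells lie in $\mathbb ZS$.*

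*Proof.* Suppose that $\sum\mu_{Q,L'}U_{Q,L'}=0$ is a nontrivial relation. Choose $\mu_{P,L}\neq0$ with $\dim P$ maximal, and take germs at a point of $L$. By (F4), the coefficient of $P$ in the germ of the left side is $\mu_{P,L}$, a contradiction.

All germs of an integer combination of units lie in $\mathbb ZS$. Conversely, suppose that all cells lie in $\mathbb ZS$. In Lemma 1, substitute $h_\sigma=\sum_Pc_P(\sigma)h_P$, which holds modulo a monomial. ∎

In particular, the rational factorization theorem [LT, Theorem 2] holds without any positivity assumption.

### A monotonicity lemma

**Lemma 3.** *Let $S$ be a hierarchical basis. Let $P\in S$ and $v\in P^\perp$ satisfy $c_P(Q^v)=0$ for all $Q\in S\setminus\{P\}$. Let $R\in\mathcal G$ and $y\in\mathbb R^n$, and put $R_t=R^{y+tv}$.*

*Suppose that for all $t\ge0$ we have $R_t\in\mathbb ZS$, and $c_Q(R_t)\ge0$ whenever $\dim Q>\dim P$. Then $m(t)=c_P(R_t)$ is nonincreasing on $[0,\infty)$.*

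*Proof.* The function $m$ is a step function with finitely many steps. By (F1), for small $\epsilon>0$,
$$m(t\pm\epsilon)=\sum_Qc_Q(R_t)\,c_P(Q^{\pm v}),$$
where the minus sign is used only when $t>0$. The term $Q=P$ equals $m(t)$.

With the plus sign, all other terms vanish. With the minus sign, they vanish when $\dim Q\le\dim P$, by (F4), and are nonnegative otherwise. Hence $m(t-\epsilon)\ge m(t)=m(t+\epsilon)$. ∎

## 3. Proof of Theorem A

**(b) ⇒ (a).** Uniqueness follows from Lemma 2. Since $S$ is hierarchical, the cells of a product of $S$-units lie in $\mathbb NS$.

Conversely, suppose that all cells of $f$ lie in $\mathbb NS$. By Lemma 2,
$$f(x)=\sum_{k=1}^r\mu_k\,h_{Q_k}(x-a_k)$$
with distinct units and integers $\mu_k$. It suffices to show that $\mu_1\ge0$.

Put $P=Q_1$. For $x\in a_1+P^\perp$, (F4) gives
$$c_P(f^x)=\mu_1+\sum_{k:\,Q_k\ne P}\mu_k\,c_P\bigl(Q_k^{\,x-a_k}\bigr).\tag{1}$$
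Choose $v\in P^\perp$ outside the finitely many $P$-cones of $Q_1,\dots,Q_r$, and put $x=a_1+tv$. These cones are closed, and $(x-a_k)/t\to v$ as $t\to\infty$. So for large $t$, no vector $x-a_k$ lies in any of them. The sum in (1) then vanishes, and $\mu_1=c_P(f^x)\ge0$.

**(a) ⇒ (b).** A linear relation among the members would give two different factorizations of one support function. So $S$ is a basis. The cells of $h_P\in\mathbb N[S]$ are the faces of $P$, so $S$ is hierarchical. Both observations are in [LT].

Suppose that $P$-cones $N_{Q_i}(F_i)$, $1\le i\le r$, cover $P^\perp$. Choose $w_i$ with $Q_i^{w_i}=F_i$. Then $Q_i^{x+w_i}=F_i$ for every $x\in N_{Q_i}(F_i)$. Define
$$f(x)=\sum_{i=1}^rh_{Q_i}(x+w_i)+\sum_Fh_F(x)-h_P(x),$$
where $F$ runs over the proper faces of $P$. Its germs are
$$f^x=\sum_iQ_i^{x+w_i}+\sum_FF^x-P^x.$$
All terms with a plus sign lie in $\mathbb NS$, and the last term always cancels:

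- If $x\notin P^\perp$, then $F=P^x$ is a proper face and $F^x=P^x$.
- If $x\in P^\perp$, then $P^x=P$ and $x$ lies in some $N_{Q_i}(F_i)$. Hence $Q_i^{x+w_i}-P=F_i-P\in\mathbb NS$.

So $f$ is a tropical polynomial whose cells all lie in $\mathbb NS$. In its expansion in units, $h_P$ has coefficient $-1$. This expansion is unique by Lemma 2, so $f\notin\mathbb N[S]$, contradicting (a).

**(b) ⇒ (c).** Condition (ii) is immediate. If $0$ is a convex combination of $\nu_1,\dots,\nu_r\in A(P)$, then the $P$-cones $\{v\in P^\perp:\langle v,\nu_i\rangle\ge0\}$ cover $P^\perp$. This proves (i).

**(c) ⇒ (b).** By passing to finite hierarchical subsets, we may assume that $S$ is finite. By (i) and separation, the set
$$C_P=\{v\in P^\perp:\langle v,\nu\rangle<0\text{ for all }\nu\in A(P)\}$$
is nonempty. It is open in $P^\perp$. By (F5), it suffices to prove that $c_P(Q^v)=0$ for all $v\in C_P$ and all $Q\ne P$.

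We use induction on $\dim Q$. For $\dim Q\le\dim P+1$, the claim follows from (F4) and the definition of $C_P$.

Let $\dim Q\ge\dim P+2$. By (ii), $c_P(Q^y)=0$ for all $y$ in a nonempty open subset of $P^\perp$. The subspace $Q^\perp+\mathbb Rv$ has smaller dimension than $P^\perp$, so we can choose such a $y$ outside it. Every $Q^{y+tv}$ is then a proper face of $Q$.

By the induction hypothesis, Lemma 3 applies to the hierarchical basis consisting of the members of dimension less than $\dim Q$. For large $t$ it gives
$$0=c_P(Q^y)\ge c_P(Q^{y+tv})=c_P\bigl((Q^v)^y\bigr)\ge c_P(Q^v)\ge0.$$
The second inequality holds because $Q^v\in\mathbb NS$ and $P^y=P$. This completes the proof. ∎

The proof gives two further facts. For a finite local basis, the escape vectors of $P$ form exactly the convex cone $C_P$. For any local basis and $f\in\mathbb N[S]$, equation (1) shows that the multiplicity of $U_{P,L}$ in $f$ is
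$$\min_{x\in L}c_P(f^x).$$

## 4. Comparison with positive bases

Let $S$ be a finite hierarchical basis and put $\Sigma=\sum_{Q\in S}Q$. Call a face *nontrivial* if it is proper and not a vertex. Lin and Tran call $S$ *positive* if, from each pair $\pm r$ of facet normals of $\Sigma$, one can choose a vector that selects no nontrivial face of any member. Equivalently:

> (Pos) There is no facet normal $r$ of $\Sigma$ with members $Q,Q'$, possibly equal, such that $Q^r$ and $(Q')^{-r}$ are both nontrivial.

**Proposition 4.** *Every member of a positive basis has dimension at most $2$. Every positive basis satisfies condition (c).*

*Proof.* We work inside $\operatorname{lin}\Sigma$. Every edge of a member is parallel to a segment in $S$. So the normal fan of $\Sigma$ is the fan of the hyperplane arrangement $\{e^\perp:e\in S,\ \dim e=1\}$. Its rays are the facet normals.

Suppose that $Q\in S$ has dimension at least $3$. Let $\Gamma$ be the set of unit vectors $v\in\operatorname{lin}Q$ with $\dim Q^v\ge1$. This is the codimension-one skeleton of a polytopal subdivision of a sphere of dimension at least $2$, so it is connected. It contains all facet normals of $Q$, so it lies in no open hemisphere.

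Each component of the complement of $\Gamma$ comes from the open normal cone of a vertex, and therefore lies in an open hemisphere. Hence $-\Gamma$ must meet $\Gamma$. So for some $v$, both $Q^v$ and $Q^{-v}$ are nontrivial.

The smallest cone of the arrangement containing $v$ has a ray $r\notin Q^\perp$. The faces $Q^{\pm r}$ are proper and contain $Q^{\pm v}$, so they are nontrivial. This contradicts (Pos).

Thus all members are segments or polygons, and a polygon $P$ has no $P$-cones. Let $P$ be a segment, and suppose that $\sum\lambda_i\nu_i=0$ with $\lambda_i>0$ and $\nu_i\in A(P)$. The rays of the arrangement that lie in $P^\perp$ span $P^\perp$, so one of them, $r$, is not orthogonal to $\nu_1$. Then $\langle r,\nu_i\rangle>0>\langle r,\nu_j\rangle$ for some $i,j$. Each of $r$ and $-r$ selects an edge of a polygon in $S$, contradicting (Pos).

This proves (i). All $P$-cones here are half-spaces with normals in $A(P)$, so (i) implies (ii). ∎

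Thus Theorem A contains [LT, Theorem 1]. Proposition 4 also shows that, with the definition as printed, the faces of a simplex of dimension at least $3$ do not form a positive basis, contrary to a lemma in [LT, §4]. For example, $\pm(e_1+e_2)$ select opposite edges of the standard tetrahedron in $\mathbb R^4$. The intended conclusion is nevertheless true, in much greater generality.

**Corollary 5.** *Let $\Pi$ be a lattice polytope whose faces of positive dimension have pairwise distinct direction spaces. These faces form a local basis, as does every hierarchical subset of them.*

*Proof.* We show by induction on $k$ that the faces of dimensions $1,\dots,k$ are independent. Suppose that a $k$-face $Q$ has coefficient $a\ne0$ in a relation among them. Apply $R\mapsto R^v$ for generic $v\in Q^\perp$. This fixes $Q$ and lowers the dimension of every other $k$-face. So $aQ$ lies in the span of the faces of dimension less than $k$.

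For $k=1$ this is impossible. For $k\ge2$, take a facet $F=Q^\nu$. By (F4), the functional $R\mapsto c_F(R^\nu)-c_F(R^{-\nu})$ vanishes on that span. Its value on $aQ$ is $a$, a contradiction.

So the faces form a hierarchical basis. The $P$-cones are the cones $N_Q(P)$ with $Q\supsetneq P$. Any $v$ with $\Pi^{-v}=P$ avoids all of them, so (b) holds. Condition (b) passes to hierarchical subsets. ∎

When $\Pi$ is the standard simplex, this covers all the graphical bases of [LT].

**Remark.** Condition (ii) cannot be omitted from Theorem A. In the set of faces of a tetrahedron $T$, replace $T$ by $T+e$, where $e$ is an edge. The result is a hierarchical basis satisfying (i), but (ii) fails for $P=e$ and $Q=T+e$.

## 5. Proof of Theorem B

For $0\le i,j\le5$, put $\varepsilon_{ij}=(-1)^{ij}$ and
$$a_i=(1,0,i),\qquad b_j=(0,1,j),\qquad g_{ij}=a_i+6\varepsilon_{ij}b_j.$$
Let $E$ consist of these $6+6+36$ primitive vectors.

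The plane $W_{ij}=\{(x,y,z):z=ix+jy\}$ meets $E$ exactly in $\{a_i,b_j,g_{ij}\}$. Indeed, $g_{kl}\in W_{ij}$ means that $k-i=6\varepsilon_{kl}(j-l)$, which forces $(k,l)=(i,j)$.

Let $T_{ij}=\operatorname{conv}\{0,a_i,g_{ij}\}$. Suppose that $S$ is a local basis whose segments have directions in $E$, and that $\mathbb ZS$ contains every $T_{ij}$. We may assume that $S$ is finite. By independence, $S$ has at most one segment in each direction. Every edge of a member is a positive multiple of one of these segments.

**Step 1: $S$ contains a triangle parallel to each $W_{ij}$.** By (F3), $T_{ij}$ is a combination of members parallel to $W_{ij}$. They cannot all be segments, since a combination $R$ of segments satisfies $R^v=R^{-v}$ for all $v$. So $S$ contains a polygon $Q_{ij}$ parallel to $W_{ij}$.

By condition (i), $Q_{ij}$ has no two parallel edges. Only three edge directions are available. Hence, up to translation,
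$$Q_{ij}=\operatorname{conv}\{0,\lambda_{ij}a_i,\lambda_{ij}g_{ij}\}$$
for some real $\lambda_{ij}\ne0$.

**Step 2: a sign condition.** Let $v_i$ and $w_j$ be escape vectors for the segments of $S$ in directions $a_i$ and $b_j$. Each of these vectors is constant on the corresponding edge of $Q_{ij}$ and lies outside its normal cone. So it takes a strictly larger value at the opposite vertex. Therefore
$$6\lambda_{ij}\varepsilon_{ij}\langle v_i,b_j\rangle>0,\qquad \lambda_{ij}\langle w_j,a_i\rangle<0.$$
Put $\alpha_{ij}=\operatorname{sign}\langle v_i,b_j\rangle$ and $\beta_{ij}=\operatorname{sign}\langle w_j,a_i\rangle$. Then
$$\alpha_{ij}\beta_{ij}=-(-1)^{ij}.\tag{2}$$

**Step 3: counting sign changes.** In the grid $\{0,\dots,5\}^2$, mark the edge from $(i,j)$ to $(i,j+1)$ if $\alpha_{ij}\ne\alpha_{i,j+1}$. Mark the edge from $(i,j)$ to $(i+1,j)$ if $\beta_{ij}\ne\beta_{i+1,j}$.

The number $\langle v_i,b_j\rangle$ is an affine function of $j$, and $\langle w_j,a_i\rangle$ is an affine function of $i$. So each of the $12$ grid lines contains at most one marked edge. Hence at most $24$ unit squares have a marked side.

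By (2), the product of $\alpha\beta$ over the four corners of any unit square is $(-1)^{(2i+1)(2j+1)}=-1$. For a square with no marked side, this product would be $+1$. So all $25$ unit squares have a marked side, a contradiction.

The argument is unchanged in $\mathbb R^n\supseteq\mathbb R^3$. Positive bases are local by Proposition 4, so the conjecture fails. ∎

## 6. Proof of Theorem C

An arbitrary basis of $\mathcal G$ will not do. Already in the plane, Funke's basis contains $\operatorname{conv}\{0,(1,0),(1,1)\}$ and $\operatorname{conv}\{0,(-1,0),(-1,1)\}$, whose vertical edges violate (i).

Like Funke, we use induction on dimension. We adjoin one polytope at a time, and control signs by comparing opposite facets, as in the classical Hadwiger invariants.

Call $S$ **good** if it is a finite local basis and $\mathbb ZS$ is saturated. The empty set is good.

**Lemma 6.** *Let $S$ be good, let $X$ be a subspace, and let $R\in\mathcal G_X\setminus\mathbb ZS$. There are $R'\in\mathcal G_X$ and an integer $m\ge1$ such that:*

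- *the sum $\mathbb ZS+\mathbb ZR'$ is direct and saturated;*
- *$mR'-R$ is a nonnegative integer combination of members parallel to $X$.*

*Proof.* Let $H$ be the saturation of $\mathbb ZS+\mathbb ZR$ in $\mathcal G$. The support functions of its elements have integer slopes and are linear on the cones of one fixed complete fan. So $H$ is finitely generated. The quotient $H/\mathbb ZS$ is torsion-free of rank one, hence infinite cyclic. Choose $R'\in H$ representing a generator, with $mR'-R\in\mathbb ZS$ for some $m\ge1$.

For generic $u\in X^\perp$, we have $(R')^u\in\mathcal G_X$ and $m(R')^u-R\in\mathbb ZS$. By saturation, $(R')^u-R'\in\mathbb ZS$. So we may replace $R'$ by $(R')^u$.

By (F3), $mR'-R$ now involves only members parallel to $X$. Adding enough copies of these members to $R'$ makes all its coefficients nonnegative. ∎

Fix a good $S$ and a rational subspace $X$ of dimension $d\ge2$. Call $P\in S$ a **wall** if $\operatorname{lin}P$ is a hyperplane of $X$. For each wall $P$, fix an escape vector $v_P\notin X^\perp$. One exists because the escape vectors form a nonempty open subset of $P^\perp$.

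If $R\in\mathcal G_X$ satisfies $R^y\in\mathbb ZS$ for all $y\notin X^\perp$, define
$$\delta_P(R)=c_P(R^{-v_P})-c_P(R^{v_P})$$
for each wall $P$. Call such an $R$ **admissible** if $\delta_P(R)\ge0$ for every wall.

Every member parallel to $X$ is admissible, because the $v_P$ are escape vectors. By (F4), each $\delta_P$ vanishes on those of dimension less than $d$.

**Lemma 7.** *Let $R\notin\mathbb ZS$ be admissible. There is a lattice polytope $Q$ with $\operatorname{lin}Q=X$ such that $S\cup\{Q\}$ is good and its integer span contains $R$. Each $v_P$ remains an escape vector.*

*Proof.* Take $R'$ from Lemma 6. The element $mR'$ is a sum of admissible elements. Since $\mathbb ZS$ is saturated, $R'$ is admissible too.

**Step 1: normalization.** Let $S_0=\{P\in S:\operatorname{lin}P\subsetneq X\}$. For each $P\in S_0$ that is not a wall, choose a generic escape vector $v_P\notin X^\perp$. Then, for every $P\in S_0$, the map $v\mapsto(R')^v$ is constant near $v_P$ in $P^\perp$. For a wall this is automatic, since $P^\perp/X^\perp$ is a line. Put
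$$Q=R'-\sum_{P\in S_0}c_P\bigl((R')^{v_P}\bigr)\,P\ \in\mathcal G_X.$$
This element is admissible. By (F5), for each $P\in S_0$,
$$c_P(Q^v)=0\quad\text{for all }v\in P^\perp\text{ near }v_P.\tag{3}$$

**Step 2: $Q^y\in\mathbb NS$ for every $y\notin X^\perp$.** Suppose not. Among all pairs $(P,y)$ with $y\notin X^\perp$ and $c_P(Q^y)<0$, choose one with $\dim P$ maximal. By (F2) and (F3), we have $P\in S_0$ and $y\in P^\perp$.

If $P$ is a wall, then $Q^y$ equals $Q^{v_P}$ or $Q^{-v_P}$. By (3), $c_P(Q^y)$ equals $0$ or $\delta_P(Q)$. Both are nonnegative, a contradiction.

Otherwise $\dim(P^\perp/X^\perp)\ge2$. Choose an escape vector $v$ near $v_P$ such that $y$ and $v$ are linearly independent modulo $X^\perp$. The ray $y+tv$ then avoids $X^\perp$. By the maximality of $\dim P$, Lemma 3 applies. Together with (3), it gives, for large $t$,
$$c_P(Q^y)\ge c_P(Q^{y+tv})=c_P(Q^{v+y/t})=0.$$
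This is again a contradiction.

**Step 3: $Q$ is a polytope.** By Step 2, the continuous function $h_Q$ is locally convex outside $X^\perp$. So it is convex on every segment that misses $X^\perp$. Since $X^\perp$ has codimension $d\ge2$, every segment is a limit of such segments. Hence $h_Q$ is convex.

It is also positively homogeneous, with integer slopes that we may take in $X$. So $Q$ is a lattice polytope parallel to $X$. If $\operatorname{lin}Q\ne X$, then $Q=Q^y\in\mathbb ZS$ for some $y\notin X^\perp$, contradicting $R'\notin\mathbb ZS$.

**Step 4: $S\cup\{Q\}$ is good.** By Lemma 6, it is a basis whose span is saturated and contains $R$. By Step 2, it is hierarchical. There are no $Q$-cones, since all faces of old members lie in $\mathbb NS$.

New $P$-cones occur only for $P\in S_0$. For these members, $v_P$ remains an escape vector by (3) and (F5). So condition (b) holds. ∎

The last lemma removes the sign condition.

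**Lemma 8.** *Let $S$ be good and let $R$ be a lattice polytope of dimension $d$. There is a good $S'\supseteq S$ with $R\in\mathbb ZS'$, all of whose new members have dimension at most $d$.*

*Proof.* We use induction on $d$, for all good $S$ simultaneously. The case $d=0$ is trivial. Put $X=\operatorname{lin}R$.

Suppose that $d=1$ and $R\notin\mathbb ZS$. Then $\mathcal G_X=\mathbb Ze$ for a primitive segment $e$. By Lemma 6, the sum $\mathbb ZS+\mathbb Ze$ is direct and saturated. Adjoining $e$ creates no cones, so $S\cup\{e\}$ is good.

Now let $d\ge2$. By induction, we may enlarge $S$ so that all proper faces of $R$ lie in $\mathbb ZS$. Let $P_1,\dots,P_r$ be the walls of $S$ in $X$, with escape vectors $v_1,\dots,v_r\notin X^\perp$.

**Pyramids over the walls.** Translate each $P_i$ so that $0$ is a vertex. Choose $p_i\in X\cap\mathbb Z^n$ such that $\langle v_i,p_i\rangle>0$ and
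$$p_i-q\notin\operatorname{lin}P_j\quad\text{for all }j\text{ and all vertices }q\text{ of }P_i.$$
This is possible because finitely many affine hyperplanes of $X$ cannot cover the lattice points of an open half-space. Put
$$\Pi_i=\operatorname{conv}(P_i\cup\{p_i\}),\qquad \Pi=\sum_i\Pi_i.$$

By induction, there is a good $S_1\supseteq S$ whose span contains all proper faces of all $\Pi_i$, and whose new members have dimension at most $d-1$. We now work in $S_1$.

If $\dim P=d-1$, every $P$-cone comes from a member of dimension at least $d$, and hence from a member of $S$. This has two consequences:

- The $v_i$ remain escape vectors.
- A new wall $P\in S_1\setminus S$ has no $P$-cones, since faces of members of $S$ lie in $\mathbb NS$.

**Old walls.** The faces $\Pi_i^{\pm v_j}$ are parallel to $X\cap v_j^\perp=\operatorname{lin}P_j$. By the choice of $p_i$, each is either the apex or a face of $P_i$. By (F4), $\delta_{P_j}(\Pi_i)=0$ for $i\ne j$. Also $\Pi_j^{-v_j}=P_j$ and $\Pi_j^{v_j}=\{p_j\}$. Therefore
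$$\delta_{P_j}(\Pi)=1\quad\text{for all }j.$$

**New walls.** For a new wall $P$, every vector of $P^\perp$ is an escape vector. Replacing $v_P$ by $-v_P$ reverses the sign of $\delta_P$. So we can choose $v_P\notin X^\perp$ with $\delta_P(\Pi)\ge0$. Moreover $\delta_P(R)=0$, because the proper faces of $R$ lie in $\mathbb ZS$.

Hence $\Pi$ and $R+N\Pi$ are both admissible for $S_1$ when the integer $N$ is large. Apply Lemma 7 first to $\Pi$ and then to $R+N\Pi$, skipping a step if the element is already in the span. The first step adds no wall and preserves the vectors $v_P$, so $R+N\Pi$ is still admissible at the second step. The span of the resulting good basis contains $R=(R+N\Pi)-N\Pi$. ∎

*Proof of Theorem C.* Start from the given good basis, or from the empty set. Enumerate the lattice polytopes in $\mathbb R^n$ and apply Lemma 8 to each in turn. Let $\mathcal U$ be the union of the resulting increasing chain of good bases.

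Then $\mathcal U$ is a hierarchical basis that spans $\mathcal G$. Any finitely many $P$-cones already occur at a finite stage, so they do not cover $P^\perp$. By Theorem A, $\mathcal U$ is a local basis.

By Lemma 2, every tropical polynomial, and hence every tropical rational function, is a unique integer combination of $\mathcal U$-units. Its positive and negative parts are the numerator and the denominator. The final assertion of the theorem is local factorization. ∎

**Corollary 9.** *For every finite set $E$ of lattice directions, there is a finite local basis whose integer span contains all lattice polytopes with edge directions in $E$.*

*Proof.* The support functions of these polytopes have integer slopes and are linear on the chambers of the arrangement $\{e^\perp:e\in E\}$. So they generate a finitely generated subgroup of $\mathcal G$. This subgroup lies in the span of a finite stage of the construction above. ∎

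By Theorem B, the basis in Corollary 9 must in general use edge directions outside $E$.
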